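# A $p$-adic splitting of Frobenius on the arithmetic distribution algebras of a reductive group

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $G$ be a split reductive group over $\mathbb Z_p$. We construct algebra homomorphisms $\widehat U^{(m)}\to\widehat U^{(m+1)}$, between its completed distribution algebras of consecutive levels, which split Frobenius modulo $p$. They exist for all $m$ if $p$ is odd, and for $m\ge1$ if $p=2$. They lift the known splitting of $\mathrm{Dist}(G_{\mathbb F_p})$ and come from a Frobenius descent theorem for arbitrary $\widehat U^{(m)}$-modules.

## 0. Introduction

Let $p$ be a prime. On a smooth formal $\mathbb Z_p$-scheme, Berthelot's Frobenius descent relates modules over the differential operators of level $m$ to those of level $m+1$ [Be]. Garnier made this descent explicit [Ga].

On a split reductive group $G$ over $\mathbb Z_p$, the invariant operators of level $m$ form an algebra $U^{(m)}$ [KY, HS]. These algebras increase from the enveloping algebra $U^{(0)}$ to $U^{(\infty)}=\mathrm{Dist}(G)$. A bar will denote reduction modulo $p$, and a hat $p$-adic completion. Frobenius induces $Fr:\bar U^{(m+1)}\to\bar U^{(m)}$.

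Gros [G] split $Fr$ multiplicatively for $SL_2$ and $p>2$. He observed that only part of his calculation survives modulo $p^2$ ([G], 2.2.2), and he left open the existence of a descent theorem for $U^{(m)}$-modules ([G], 3.3). Gros and Kaneda extended the splitting to all reductive groups for $m=\infty$ [GK1, GK3]. McGerty obtained a quantum version [M], and Lonergan a unital one for $SL_2$ [L]. All these results are in characteristic $p$ or at a root of unity. We work over $\mathbb Z_p$ and at each level.

**Theorem** (cf. Th. 2.5.1, Th. 2.7.1 and §3). *Let $0\le m\le\infty$, with $(p,m)\neq(2,0)$.*

1. *There are (non-unital) homomorphisms of $\mathbb Z_p$-algebras $\varphi_m:\widehat U^{(m)}\to\widehat U^{(m+1)}$, compatible as $m$ varies, such that $Fr\circ\bar\varphi_m=\mathrm{id}$. The map $\bar\varphi_\infty$ is the splitting of Gros and Kaneda.*
2. *If the derived group of $G$ is simply connected, there are a central idempotent $e$ and compatible isomorphisms*
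$$\widehat U^{(m+1)}e\simeq \mathrm{End}(\mathrm{St})\otimes\widehat U^{(m)},$$
*where $\mathrm{St}$ is the Steinberg lattice. For $p$ odd, the resulting descent of modules is compatible with Berthelot's on the flag variety.*

Bad primes are allowed. For $(p,m)=(2,0)$ we prove both statements only modulo $2$, and I do not know whether they lift in general. The lifts are not given by closed formulas. Note that $Fr$ itself does not lift (Remark 3.3.2).

Modulo $p$, statement 2 is a form of the Steinberg equivalence of Andersen and Haboush (see [A], and [W] for related results at finite level). The passage from 2 to 1 follows Donkin's description of Frobenius contraction [GK2]. The main work is to lift 2. We let the Weyl group act on the sections of Berthelot's transfer bimodule on the flag variety, extending the Gelfand–Graev action (cf. [BBP]) by means of the $p$-adic Gamma function. Demazure operators show that the invariants are large enough outside codimension three, and a depth argument concludes. No cohomology vanishing on the Grothendieck–Springer resolution is needed.

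Section 1 fixes notation, Section 2 constructs the splitting, and Section 3 treats compatibilities.

## 1. Recollections

Fix a split maximal torus $T$, with character lattice $\Lambda$, Weyl group $W$ and a basis $(H_j)$ of cocharacters. Let $B=TN$ be the Borel subgroup of the negative roots. Write $\alpha_i$ for the simple roots, $E_\alpha$ for Chevalley root vectors, $E_i=E_{\alpha_i}$, and $\nu$ for the number of positive roots.

Until 2.7 **the derived group is simply connected**. We fix $\rho\in\Lambda$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$.

### 1.1. Differential operators

Let $Y=G/N\to X=G/B$. Let $\mathcal L(\lambda)$ be the line bundle of functions on $Y$ with $f(yt)=\lambda(t)^{-1}f(y)$. Put $\mathcal O(\lambda)=\mathcal L(\lambda-\rho)$ and $\mathrm{St}=H^0(X,\mathcal L((p-1)\rho))$.

The module $\overline{\mathrm{St}}$ has dimension $p^\nu$. It is simple and projective over the restricted enveloping algebra $\mathfrak u$, and the Andersen–Haboush theorem says that
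$$\overline{\mathrm{St}}\otimes\mathcal O_{\bar X}\xrightarrow{\ \sim\ }Fr_*\bar{\mathcal L}((p-1)\rho)\tag{1}$$
([J], II.3.18–19 and II.10.2).

Let $D$ be the sheaf on $X$ of $T$-invariant differential operators of level $0$ on $Y$. We view a section as a family of operators $P_\lambda$ on the $\mathcal O(\lambda)$, polynomial in $\lambda$. A *chart* is an affine open set with étale coordinates and a trivialization of $Y$. On a chart, $D$ has the $\mathcal O_X$-basis $\lambda^l\partial^k$, in multi-index notation. We put $n_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $n_i=n_{\alpha_i}$.

For the order filtration, $\mathrm{gr}\,\bar D$ is the ring of functions on $\widetilde{\mathfrak g}=\bar G\times^{\bar B}(\bar{\mathfrak g}/\bar{\mathfrak n})^*$. The map $U^{(0)}\to H^0(X,D)$ has as symbol the proper map $\pi:\widetilde{\mathfrak g}\to\bar{\mathfrak g}^*$. Let $\Sigma$ be the locus where the fibres of $\pi$ are infinite. We recall why the following familiar facts hold for every $p$.

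**Lemma 1.1.1.** *The map $\pi$ is generically Galois with group $W$, and its Jacobian is $J=\prod_{\alpha>0}n_\alpha$. Moreover $\operatorname{codim}\Sigma\ge3$ and $\operatorname{codim}\pi^{-1}\Sigma\ge2$.*

*Proof.* Coroots are primitive, so $J\ne0$ modulo $p$. For $\chi$ vanishing on $\bar{\mathfrak n}$, the matrix $\chi([E_\alpha,E_{-\beta}])$, with $\alpha,\beta>0$, is triangular for the height. This gives the Jacobian. It also identifies $\{J\neq0\}$ with $\bar G/\bar T\times\bar{\mathfrak t}^*_{\rm reg}$, on which $W$ acts freely over $\bar{\mathfrak g}^*$.

The fibre over $\chi\in\bar{\mathfrak t}^*_{\rm reg}$ is projective and $T$-stable, and $\pi$ is étale at its $|W|$ fixed points. By Borel's fixed point theorem it has no other point. So $\pi$ has degree $|W|$.

The scheme $\widetilde{\mathfrak g}\times_{\bar{\mathfrak g}^*}\widetilde{\mathfrak g}$ is a union of vector bundles over the $G$-orbits of $\bar X\times\bar X$. Each is irreducible of dimension $\dim\mathfrak g$ and has points over $\bar{\mathfrak t}^*_{\rm reg}$. The part over $\Sigma$ thus has dimension $<\dim\mathfrak g$, which gives both bounds. ∎

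Let $Z\subset\bar U^{(0)}$ be the $p$-centre. By the $p$-curvature construction ([BMR], §§1–2), which needs no hypothesis on $p$, the sheaf $\bar D$ is a vector bundle on the Frobenius twist of $\widetilde{\mathfrak g}$, and $Z$ acts through the twist of $\pi$. Call a $Z$-module *small* if it is killed by an ideal of height $\ge3$. Put $\Gamma=H^0(\bar X,\bar D)$.

**Corollary 1.1.2.**

1. *The $H^j(\bar X,\bar D)$ are finite over $Z$, and small for $j>0$. The module $\Gamma$ is torsion-free.*
2. *If $Q$ is a small right $\bar U^{(0)}$-module, then $\mathrm{Ext}^j(Q,\bar U^{(0)})=0$ for $j\le2$, and $\mathrm{Ext}^j(Q,\bar D(V))=0$ for $j\le1$ and $V$ affine.*
3. *The inclusion $\mathrm{gr}\,\Gamma\subset\mathcal O(\widetilde{\mathfrak g})$ is an equality away from $\Sigma$.*

*Proof.* Part 1 holds because $\pi$ is proper, dominant, and finite away from $\Sigma$.

For 2, the zero set of an ideal of height $\ge3$ has an inverse image of codimension $\ge2$. The ideal therefore contains regular sequences of length three on $\bar U^{(0)}$ and of length two on $\bar D(V)$.

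For 3, use the spectral sequence of the order filtration. The cokernel has a finite filtration by subquotients of the noetherian module $H^1(\widetilde{\mathfrak g},\mathcal O)$, which is supported on $\Sigma$. ∎

### 1.2. Enveloping algebras of level $m$

On the big cell of $G$, take the root coordinates $x_\alpha$ and the torus coordinates $t_j-1$. The basis of $\mathrm{Dist}(G)$ dual to their monomials is
$$\xi^{[k]}=\prod_{\alpha<0}\frac{E_\alpha^{k_\alpha}}{k_\alpha!}\ \prod_j\binom{H_j}{k_j}\ \prod_{\alpha>0}\frac{E_\alpha^{k_\alpha}}{k_\alpha!}.$$
Put $q_m(k)=\lfloor k/p^m\rfloor$ componentwise, with $q_\infty=0$. The elements $\xi^{\langle k\rangle_m}=q_m(k)!\,\xi^{[k]}$ form a basis of $U^{(m)}$ [HS]. This is a Hopf subalgebra of $\mathrm{Dist}(G)$ with commutative associated graded ring. All the $\widehat U^{(m)}$ embed in $\widehat U^{(\infty)}$. The image of $\bar U^{(0)}$ in $\bar U^{(m+1)}$ is $\mathfrak u$, a normal Hopf subalgebra. We use Sweedler's notation.

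The map $F:x_\alpha\mapsto x_\alpha^p,\ t_j\mapsto t_j^p$ of the big cell induces a coalgebra endomorphism $F_*$ of $\mathrm{Dist}(G)$.

**Lemma 1.2.1.** *We have $F_*U^{(m+1)}\subset U^{(m)}$. The reduction $Fr$ of $F_*$ is an algebra homomorphism. It sends $\xi^{\langle k\rangle_{m+1}}$ to $\xi^{\langle k/p\rangle_m}$ if $p\mid k$, and to $0$ otherwise.*

*Proof.* The inclusion and the formula are clear on the root factors. On a torus factor, the coefficient of $\binom Hj$ in $F_*\binom Hk$ is that of $x^k$ in $((1+x)^p-1)^j$. Write $(1+x)^p-1=x^p+px\,r(x)$ and expand.

The term containing $p^l\binom jl=\frac{p^l}{l!}\frac{j!}{(j-l)!}$ occurs only if $k\ge p(j-l)$. In that case $q_{m+1}(k)\ge q_m(j-l)$. Since $q_m(j)!/q_m(j-l)!$ divides $j!/(j-l)!$, its contribution in the bases of levels $m+1$ and $m$ is divisible by $p^l/l!$. So only $l=0$ survives modulo $p$.

Finally, write $F(gh)=c(g,h)F(g)F(h)$ near the identity, with $c\equiv1\pmod p$. For a distribution $w$ on $G\times G$, the element $c_*w-\varepsilon(w)$ is a combination of the $p^{|k|}\xi^{[k]}$ with $k\ne0$. These lie in $pU^{(0)}$, so $Fr$ is multiplicative. ∎

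## 2. Splitting of Frobenius

### 2.1. The Steinberg idempotent

Let $\bar e\in\mathfrak u$ be the central idempotent with $\mathfrak u\bar e=\mathrm{End}(\overline{\mathrm{St}})$. Define
$$\delta:U^{(m+1)}\to\mathrm{End}(\mathrm{St})\otimes U^{(m+1)},\quad u\mapsto\sum u_{(1)}\otimes u_{(2)},\qquad \bar\Psi=(1\otimes Fr)\,\bar\delta .$$

**Proposition 2.1.1.** *For all $p$ and $m$, the idempotent $\bar e$ is central in $\bar U^{(m+1)}$, and $\bar\Psi$ induces an isomorphism $\bar U^{(m+1)}\bar e\simeq\mathrm{End}(\overline{\mathrm{St}})\otimes\bar U^{(m)}$.*

*Proof.* The connected group $\bar G$ fixes $\bar e$. So $\bar e$ is invariant under the adjoint action of $\bar U^{(m+1)}$, hence central.

By Lucas's congruence in the associated graded ring, the $\xi^{\langle pk\rangle_{m+1}}$ form a basis of $\bar U^{(m+1)}$ over $\mathfrak u$. The map $\bar\Psi$ is the identity on $\mathfrak u\bar e$. It sends $\xi^{\langle pk\rangle_{m+1}}$ to $1\otimes\xi^{\langle k\rangle_m}$ plus terms of lower order. ∎

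The same basis shows that $\ker Fr$ is generated by the augmentation ideal of $\mathfrak u$. The idempotent $\bar e$ lifts uniquely to a central idempotent $e\in\widehat U^{(1)}$, which remains central in every $\widehat U^{(m+1)}$.

**From 2.2 to the end of the proof in 2.5, $p$ is odd.**

### 2.2. The transfer bimodule

We now work on the formal completion $\mathfrak X$ of $X$. Put $A=\widehat U^{(0)}$, a noetherian ring, and $\mathcal D=\widehat D$.

Let $R$ be a finite free $\mathbb Z_p$-algebra and $V$ a chart. A *lift* is an $R$-endomorphism $\Phi$ of the completion of $Y|_V\otimes R$ which reduces to $Fr\otimes\mathrm{id}_R$ and satisfies $\Phi(yt)=\Phi(y)t^p$. Then $\Phi^*$ maps $\mathcal L(\lambda)$ to $\mathcal L(p\lambda)$. For $R=\mathbb Z_p$, put
$$\mathcal B(V)=\mathcal L((p-1)\rho)(V)\cdot\Phi^*\cdot\mathcal D(V).$$
This is a module of families of operators $b_\lambda:\mathcal O(\lambda)\to\mathcal O(p\lambda)$. If $\Phi(v,t)=(F_V(v),t^p)$ in the chart, its elements are the sums
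$$\sum c_{k,l}\,F_V^*\,\lambda^l\partial^k,\qquad c_{k,l}\in\mathcal O_{\mathfrak X}(V),\quad c_{k,l}\to0.\tag{2}$$
The coefficients are unique, as one sees by applying (2) to monomials.

Any other lift, over any $R$, has the form $\Phi'(v,t)=(F'_V(v),\tau(v)t^p)$ with $\tau\equiv1\pmod p$. As in [Be], Taylor's formula gives
$$F_V'^*=\sum_k\frac{(F_V'^*x-F_V^*x)^k}{k!}\,F_V^*\partial^k .$$
Together with the binomial expansion of $(\lambda-\rho)(\tau)^{-1}$, this yields
$$\Phi'^*\in\Phi^*+p\,\mathcal O_{\mathfrak X}(V)\,\Phi^*\,\mathcal D(V)\otimes R.\tag{3}$$
So $\mathcal B$ is independent of the choices. It is a locally free right $\mathcal D$-module on $\mathfrak X$. By (1) and (3), there is a canonical isomorphism $\bar{\mathcal B}=\overline{\mathrm{St}}\otimes\bar D$.

For $u\in\mathrm{Dist}(G)$ and a family $b$, put $\theta(u)b=\sum u_{(1)}\circ b\circ S(F_*u_{(2)})$, where $S$ is the antipode. Since $F_*$ is a coalgebra map,
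$$u\circ b=\sum\bigl(\theta(u_{(1)})b\bigr)\circ F_*u_{(2)}.\tag{4}$$

**Proposition 2.2.1.** *Each $\theta(u)$ preserves $\mathcal B$. If $b$ reduces to $v\otimes1$, then $\theta(u)b$ reduces to $uv\otimes1$.*

*Proof.* Let $\operatorname{Spec}R$ be an infinitesimal neighbourhood of $1$ in $G$, let $g\in G(R)$ be the tautological point, and put $g'=F(g)$. The $\theta(\xi^{[k]})b$ are the coefficients of $gbg'^{-1}$ in the monomial basis of $R$. We have
$$g\,(c\,\Phi^*P)\,g'^{-1}=(gc)\,(g'\Phi g^{-1})^*\,(g'Pg'^{-1}).$$
The map $g'\Phi g^{-1}$ is a lift, because Frobenius is equivariant. Both assertions now follow from (3). ∎

In particular, by (4), $\mathcal B$ is a left $U^{(0)}$-module.

### 2.3. The action of the Weyl group

If $n=\langle\lambda,\alpha_i^\vee\rangle\ge0$, right differentiation by $E_i^n$ defines an operator $\mathcal O(\lambda)\to\mathcal O(s_i\lambda)$ commuting with $\mathrm{Dist}(G)$. For sections $P$ of $\mathcal D$ and $b$ of $\mathcal B$, we seek $s_iP$ and $s_ib$ such that, for all such $\lambda$,
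$$(s_iP)_{s_i\lambda}\,E_i^n=E_i^n\,P_\lambda,\qquad (s_ib)_{s_i\lambda}\,E_i^n=(-p)^{-n}E_i^{pn}\,b_\lambda.\tag{5}$$

There is at most one solution. Indeed, $E_i^n=\partial_x^n$ in a suitable chart, so it can be cancelled on the right in (2). Also, a section is determined by its members for $\lambda$ in one Weyl chamber, by $p$-adic density.

Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$. Let $V$ be an intersection of $W$-translates of the big cell of $G/P_i$, with coordinates $y$, and let $\Omega\subset X$ be its inverse image. Then
$$\Omega=V\times\mathbb P^1,\qquad Y|_\Omega=V\times(\mathbb A^2\smallsetminus0)\times\ker\rho .$$
The bundle $\mathcal O(\lambda)$ has degree $n-1$ on $\mathbb P^1$, and $E_i^n=\partial_x^n$ in the affine coordinate $x$. Put $a=x\partial_x$.

The Atiyah algebra of $\mathcal O(1)$ on $\mathbb P^1$ is $\mathcal O(1)^{\oplus2}$. Hence $D$ has no higher cohomology on $\Omega$, and $D(\Omega)$ is generated as a filtered ring by the operators of $V$, the linear forms in $\lambda$, and
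$$\partial_x,\qquad x^2\partial_x-(n_i-1)x,\qquad a.$$
Testing on monomials shows that $s_i$ exists on these generators. It acts on the linear forms by the reflection, sends $a$ to $a-n_i$, and fixes the others.

So $s_i$ is a ring involution of $D(\Omega)$ fixing $U^{(0)}$, and $\nabla_i=n_i^{-1}(1-s_i)$ preserves $D(\Omega)$ and lowers the order by one. These operators extend to $\mathcal D(\Omega)$, agree on overlaps, and induce operators on $\Gamma$.

**Lemma 2.3.1.** *The symbol of $s_i$ is the Galois automorphism $s_i$ of Lemma 1.1.1. The common kernel of the $\nabla_i$ on $\Gamma$ is $\bar U^{(0)}$.*

*Proof.* The symbol is a nontrivial automorphism of the function field of $\widetilde{\mathfrak g}$ fixing those of $\bar{\mathfrak g}^*$ and of $\bar G/\bar P_i$. The only such element of $W$ is $s_i$.

An element of the common kernel thus has a $W$-invariant symbol. This symbol is rational on $\bar{\mathfrak g}^*$ and integral over $\mathcal O(\bar{\mathfrak g}^*)$, so it is regular. Subtract a lift in $\bar U^{(0)}$ and induct on the order. ∎

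For $0\le j<p$ and $a\in\mathbb N$, put
$$\gamma_j(a)=\frac{(pa+j)!}{j!\,(-p)^a\,a!}.$$
Up to normalization this is a value of Morita's $p$-adic Gamma function. We include a proof of its classical analyticity.

**Lemma 2.3.2.** *The function $\gamma_j$ is given by a series in $1+p\mathbb Z_p\langle a\rangle$.*

*Proof.* Let $\Delta$ be the forward difference operator. We have $\Delta\gamma_j=f\gamma_j$, where
$$f(a)=-1-\prod_{j<k\le j+p,\ k\ne p}(pa+k).$$
Since $\prod(z+k)\equiv z^{p-1}-1\pmod p$, the values of $\Delta^lf$ are divisible by $p$ if $l=0$, by $p^2$ if $l=1$, and by $p^l$ in general. Their valuation is therefore at least $2(l+1)/3$.

By Leibniz's rule and induction, $v_p(\Delta^k\gamma_j)\ge2k/3$. As $v_p(k!)\le k/2$, Newton's expansion of $\gamma_j$ has the required form. ∎

Put $M=H^0(\mathfrak X,\mathcal B)$, so that $\bar M\subset\overline{\mathrm{St}}\otimes\Gamma$.

**Proposition 2.3.3.** *Formula (5) defines an action of $W$ on $M$, commuting with $A$ on the right, with $U^{(0)}$ on the left, and with the $\theta(u)$. The operators $\nabla_i=n_i^{-1}(1-s_i)$ preserve $M$ and reduce to $1\otimes\nabla_i$.*

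*Proof.* On $\Omega$, let $\Phi$ raise all coordinates of $Y|_\Omega$ to the $p$-th power. Consider the sections
$$\beta_{k,j}=y^kx^j\,\Phi^*\,\gamma_j(a)^{-1},\tag{6}$$
with all exponents in $[0,p-1]$. By Lemma 2.3.2 they reduce to $y^kx^j\otimes1$. So they form a basis of $\mathcal B|_\Omega$ over $\mathcal D|_\Omega$.

On monomials one checks that $\partial_x^p\beta_{k,j}=-p\,\beta_{k,j}\partial_x$. Thus (5) holds with $s_i\beta_{k,j}=\beta_{k,j}$, and
$$s_i\Bigl(\sum\beta_{k,j}P_{k,j}\Bigr)=\sum\beta_{k,j}\,s_i(P_{k,j}).$$
The same formula holds for $\nabla_i$. By uniqueness these operators glue, and $s_i^2=1$. An element of $\overline{\mathrm{St}}$ is a combination of the $y^kx^j\otimes1$ with coefficients in $\mathcal O(\bar V)$. This gives the reduction of $\nabla_i$.

For the braid relations, let $\lambda$ be dominant and let $w=s_{i_l}\cdots s_{i_1}$ be reduced. Let $E_{w,\lambda}:\mathcal O(\lambda)\to\mathcal O(w\lambda)$ be the corresponding product of powers of the $E_i$. By Verma's identities it does not depend on the reduced expression ([Lu], 39.3.7). Iterating (5) gives
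$$(s_{i_l}\cdots s_{i_1}b)_{w\lambda}\,E_{w,\lambda}=(-p)^{-\mathrm{ht}(\lambda-w\lambda)}E_{w,p\lambda}\,b_\lambda .$$
By uniqueness, $s_{i_l}\cdots s_{i_1}b$ depends only on $w$.

The commutation statements hold because the $E_i^n$ commute with $\mathrm{Dist}(G)$. ∎

### 2.4. The invariants

**Proposition 2.4.1.** *The right $A$-module $K=M^W$ is free, and reduction identifies $\bar K$ with $\overline{\mathrm{St}}\otimes\bar A$.*

*Proof.* The submodule $K$ is closed and saturated in $M$. By Lemma 2.3.1, $\bar K\subset\overline{\mathrm{St}}\otimes\bar A$. Let $Q$ be the quotient. We must show that $Q=0$.

*Step 1: $(\overline{\mathrm{St}}\otimes\Gamma)/\bar M$ is small.* Let $C^\bullet$ be the Čech complex of $\mathcal B$ for the $W$-translates of the big cell, and put $H=H^1(C^\bullet)$. The terms of $C^\bullet$ are $p$-complete and $p$-torsion-free. The quotient in question is the $p$-torsion $H[p]$.

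The module $H/pH$ embeds in $\overline{\mathrm{St}}\otimes H^1(\bar X,\bar D)$, so it is finitely generated and small. Choose cocycles lifting generators. The resulting map from $C^0\oplus A^s$ to the cocycles is onto modulo $p$, hence onto. So $H$ is finitely generated over $A$.

Its $p$-power torsion submodule $H_t$ therefore has bounded exponent, and $H_t/pH_t$ embeds in $H/pH$. Hence all the $p^jH_t/p^{j+1}H_t$ are small, and so is $H[p]$.

*Step 2: $Q$ is small.* Let $\nabla$ be the product of the $\nabla_i$ along a reduced expression of the longest element of $W$. Demazure's identity [De], valid for any semilinear action of $W$, is
$$\nabla=\sum_{w\in W}w\circ J^{-1}.$$
It shows that $\nabla M\subset K$. By Step 1, an ideal $\mathfrak a\subset Z$ of height $\ge3$ therefore satisfies $\overline{\mathrm{St}}\otimes\mathfrak a\nabla\Gamma\subset\bar K$. In particular $\mathfrak a\nabla_i\nabla\Gamma=0$. As $\Gamma$ is torsion-free, it follows that $\nabla\Gamma\subset\bar U^{(0)}$. It remains to see that $\bar U^{(0)}/\nabla\Gamma$ is small.

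The symbol of $\nabla$ is $f\mapsto\mathrm{Tr}_\pi(f/J)$. Away from $\Sigma$, the map $\pi$ is finite, flat and generically étale between smooth varieties, and its different is generated by $J$. There $\mathrm{Tr}_\pi(\,\cdot\,/J)$ generates $\mathcal Hom(\pi_*\mathcal O,\mathcal O)$ over $\pi_*\mathcal O$, so it is surjective.

By Corollary 1.1.2(3), $\mathrm{gr}(\bar U^{(0)}/\nabla\Gamma)$ is supported on $\Sigma$. The finite $Z$-module $\bar U^{(0)}/\nabla\Gamma$ thus has Gelfand–Kirillov dimension at most $\dim\mathfrak g-3$. So it is small.

*Step 3: $Q=0$.* By Corollary 1.1.2(2),
$$\mathrm{Ext}^1_A(K,\bar A)=\mathrm{Ext}^1_{\bar A}(\bar K,\bar A)=\mathrm{Ext}^2_{\bar A}(Q,\bar A)=0.$$
So the map $K\to\overline{\mathrm{St}}\otimes\bar A$ lifts, step by step, to an $A$-linear map $\sigma:K\to\mathrm{St}\otimes A$. Since $\bar\sigma$ is injective, $\sigma$ is injective, and its cokernel $C$ is $p$-torsion-free with $\bar C=Q$.

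For each open set $V$ occurring in the Čech complex, and for $j\le1$,
$$\mathrm{Ext}^j_A(C,\bar{\mathcal B}(V))=\mathrm{Ext}^j_{\bar A}(Q,\bar{\mathcal B}(V))=0 .$$
Hence $K\to\mathcal B(V)$ extends uniquely through $\sigma$, first modulo each $p^s$ and then in the limit. These extensions glue to $\sigma':\mathrm{St}\otimes A\to M$.

Each $\nabla_i\sigma'$ factors through $C$, and $\mathrm{Hom}_A(C,M)=0$. So $\sigma'$ takes its values in $K$ and is a retraction of $\sigma$. Thus $Q$ is a small direct summand of a free $\bar A$-module, and $Q=0$. Any lift of a basis of $\bar K$ is then a basis of $K$. ∎

### 2.5. The Steinberg block over $\mathbb Z_p$

**Theorem 2.5.1.** *For $(p,m)\neq(2,0)$, the maps $\bar\Psi$ lift to algebra homomorphisms*
$$\Psi:\widehat U^{(m+1)}\to\mathrm{End}(\mathrm{St})\otimes\widehat U^{(m)},$$
*compatible as $m$ varies. They restrict to isomorphisms on $\widehat U^{(m+1)}e$.*

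*Proof for $p$ odd.* Choose a $\mathbb Z_p$-linear map $v\mapsto b_v$ from $\mathrm{St}$ to $K$ such that $b_v$ reduces to $v\otimes1$. This identifies $K$ with $\mathrm{St}\otimes A$. Left composition on $K[1/p]$ defines an algebra homomorphism
$$\Psi:U^{(0)}[1/p]\to\mathrm{End}(\mathrm{St})\otimes A[1/p].$$

For $u\in\mathrm{Dist}(G)$, let $\Theta(u)\in\mathrm{End}(\mathrm{St})\otimes A$ be the matrix of the elements $\theta(u)b_v\in K$. By Proposition 2.2.1, $\Theta(u)\equiv u\otimes1\pmod p$. Formula (4) becomes
$$\Psi(u)=\sum\Theta(u_{(1)})\,(1\otimes F_*u_{(2)}).$$
For $u\in U^{(m+1)}$, Lemma 1.2.1 shows that this lies in $\mathrm{End}(\mathrm{St})\otimes\widehat U^{(m)}$ and reduces to $\bar\Psi(u)$. Extend $\Psi$ by continuity.

On $\widehat U^{(m+1)}e$ we obtain a map of complete torsion-free modules which is bijective modulo $p$, by Proposition 2.1.1. It is therefore bijective. ∎

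### 2.6. The prime $2$

For $p=2$, the series leading to (3) do not converge in $\mathcal D$, and Lemma 2.3.2 is false. We repair both points.

*Larger completions.* Replace $A$ by the closure of $U^{(0)}$ in $\widehat U^{(\infty)}$. It consists of all sums $\sum c_k\xi^{\langle k\rangle_0}$ with $c_k\in\mathbb Z_2$, and it lies in $\widehat U^{(m)}$ for $m\ge1$. Likewise, replace $\mathcal D$ and $\mathcal B$ by their closures for the operator norm. In (2), this amounts to writing $l!\binom\lambda l$ in place of $\lambda^l$ and dropping the condition $c_{k,l}\to0$. Then (3), (4) and Proposition 2.2.1 hold.

The reductions of $A$, $\mathcal D$ and $\mathcal B$ are now the completions of the previous ones at the augmentation ideal of $Z$. Let $\widehat Z$ be the completion of $Z$ at that ideal. By the theorem on formal functions, their cohomology is obtained by the flat base change $Z\to\widehat Z$. So $A$ is noetherian. Parts 1 and 2 of Corollary 1.1.2 and the kernel statement of Lemma 2.3.1 persist after this base change.

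Let $\mathfrak m=\ker(U^{(0)}\to\mathfrak u)$, which lies in $2U^{(\infty)}$. Apply the theorem on formal functions to the proper map $\widetilde{\mathfrak g}|_\Omega\to\bar V\times\bar{\mathfrak g}^*$. By successive approximation, every element of $\mathcal D(\Omega)$ is a sum $\sum_jP_j$ with $P_j\in D(\Omega)\mathfrak m^j$.

The operators $s_i$ and $\nabla_i$ are $U^{(0)}$-linear, so they can be applied term by term. By uniqueness in (5), the result is independent of the decomposition. Their reductions are the completions of the previous ones.

*The Gamma function.* Put $\kappa(a)=(-1)^{a(a-1)/2}$, so that
$$\kappa(a+a')=\kappa(a)\kappa(a')(-1)^{aa'}.$$
Let $\mathcal S$ be the closure of $\mathbb Z_2[a]$ in the continuous functions on $\mathbb Z_2$. Then $(-1)^a=\sum(-2)^k\binom ak$ belongs to the group $1+2\mathcal S$. In particular $\mathcal S$ contains the characteristic function of $2\mathbb Z_2$.

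**Lemma 2.6.1.** *For $j=0,1$, we have $\gamma_j\kappa\in1+2\mathcal S$.*

*Proof.* We have $\gamma_0=(-1)^a(2a-1)!!$ and $\gamma_1=(1+2a)\gamma_0$. It suffices to treat $h(a)=\kappa(a)(2a-1)!!$. Since $h(a+1)=(-1)^a(2a+1)h(a)$, we may restrict to even $a=2t$. Then
$$h(2t)=(-3)^t\prod_{k<t}\Bigl(1+\tfrac{16}3k(k+1)\Bigr),$$
and so
$$\log h(2t)=t\log(-3)+\sum_{l\ge1}\frac{(-1)^{l-1}}l\Bigl(\frac{16}3\Bigr)^lp_l(t),\qquad p_l(t)=\sum_{k<t}(k^2+k)^l .$$

The polynomial $p_l$ is odd of degree $2l+1$. By the formulas of Faulhaber and von Staudt, its coefficients lie in $\frac12\mathbb Z_2$. As a polynomial in $a$, the $l$-th term thus has valuation at least $2l-2-v_2(l)$, which is positive for $l\ge2$ and tends to infinity.

Also $p_1=(t^3-t)/3$ and $v_2(\log(-3))=2$. Hence $\log h=2f$ with $f\in a\mathbb Z_2\langle a\rangle$. For even $a$, the series $h=\sum2^kf^k/k!$ converges uniformly, which proves the lemma. ∎

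*A twist.* Let $d$ be one of the following global sections of $D$:

- (a) $d=\langle\lambda,\rho^\vee\rangle$, if $T$ has a cocharacter $\rho^\vee$ with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$;
- (b) in general, minus the generator of the $\mathbb G_m$-action on functions on $Y$ given by conjugation by the corresponding cocharacter $\rho^\vee$ of the adjoint torus.

In case (b), $d=\sum_{\alpha>0}\mathrm{ht}(\alpha)\,x_\alpha\partial_{x_\alpha}$ on the big cell. In both cases $s_i(d)=d-n_i$.

Only $T$-stable open sets are used in 2.3 and 2.4. On these, conjugation by $\kappa(d)$ multiplies a homogeneous section of degree $l$ by $\pm(-1)^{ld}\in1+2\mathcal D$. It is therefore an automorphism of $\mathcal D$ which is trivial modulo $2$. So $\mathcal B\kappa(d)$ is a right $\mathcal D$-module and a left $U^{(0)}$-module, with the same reduction as $\mathcal B$.

On $\Omega$, replace (6) by
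$$\beta_{k,j}\,\kappa(d-a)=y^kx^j\,\Phi^*\,(\gamma_j\kappa)(a)^{-1}\,(-1)^{a(d-a)}\,\kappa(d).$$
By Lemma 2.6.1, these elements form a basis of $\mathcal B\kappa(d)|_\Omega$ reducing to $y^kx^j\otimes1$. They are $s_i$-invariant, because $d-a$ is.

The proofs of Propositions 2.3.3 and 2.4.1 now apply to $\mathcal B\kappa(d)$, apart from the assertion about $\theta$. We obtain a basis $b_v$ of invariants and a homomorphism $\Psi:U^{(0)}[1/2]\to\mathrm{End}(\mathrm{St})\otimes A[1/2]$.

*Proof of Theorem 2.5.1 for $p=2$.* In case (a), $\kappa(d)$ is scalar. So $\theta$ preserves $\mathcal B\kappa(d)$, and the proof in 2.5 applies for $m\ge1$.

In general, use (b) for $G$, and (a) for $G^+=G\rtimes_{\rho^\vee}\mathbb G_m$, with $\rho$ extended trivially to $\mathbb G_m$. The weights of $G^+$ are pairs $(\lambda,z)$. We view families for $G$ as families for $G^+$ which are constant in $z$. The generator $H$ of $\mathrm{Lie}\,\mathbb G_m$ acts on $\mathcal O(\lambda,z)$ as $z-d$. Hence
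$$\kappa(d)\kappa(-H)=\kappa(z)(-1)^{zH}.$$
So the $b_v\kappa(-H)$ are $W$-invariant sections of $\mathcal B^+\kappa(z)$ reducing to $v\otimes1$. They form a basis of the invariants for $G^+$. The resulting map $\Psi^+$ is related to $\Psi$ by
$$\Psi(u)=\kappa(-H)\,\Psi^+(u)\,\kappa(-H).$$

Conjugation by $\kappa(-H)$ multiplies an element of degree $l$ by $\pm(-1)^{lH}$. For $m\ge1$ it is thus an automorphism of $\widehat U^{(m)}(G^+)$ which is trivial modulo $2$. For $u\in U^{(m+1)}(G)$, the entries of $\Psi(u)$ therefore lie in
$$A[1/2]\cap\widehat U^{(m)}(G^+)\subset\widehat U^{(m)}(G),$$
and $\Psi(u)$ reduces to $\bar\Psi(u)$. We conclude as in 2.5. ∎

### 2.7. The splitting

Now let $G$ be any split reductive group. Let $\mu\in\widehat U^{(1)}(T)$ be the idempotent lifting $\prod_j(1-H_j^{p-1})$, which is the "norm" of [G]. It projects onto the weights in $p\Lambda$.

**Theorem 2.7.1.** *For $(p,m)\ne(2,0)$ there are compatible algebra homomorphisms $\varphi_m:\widehat U^{(m)}\to\widehat U^{(m+1)}$ with $\varphi_m(1)=\mu$ and $Fr\circ\bar\varphi_m=\mathrm{id}$. The map $\bar\varphi_m$ also exists for $(p,m)=(2,0)$.*

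*Proof.* Suppose first that the derived group is simply connected. Let $v_+$ generate the highest weight line of $\mathrm{St}$, let $v_+^*$ be the dual weight vector, and put $e_+=v_+v_+^*\in\mathrm{End}(\mathrm{St})$. By Theorem 2.5.1, there is a homomorphism
$$\iota:\widehat U^{(m)}\to\widehat U^{(m+1)}e,\qquad \Psi\iota(x)=e_+\otimes x .$$
Let $f=\delta\iota(1)$, an idempotent matrix over $\widehat U^{(m+1)}$, and let $r$ be the row $(v_+^*\otimes\mu)f$.

We use Donkin's argument ([GK2], §2). The vector $w=v_+^*\otimes v_+$ has weight zero. It generates $\overline{\mathrm{St}}^*\otimes\overline{\mathrm{St}}$ over $\mathfrak u$, as one sees by applying first the negative and then the positive root vectors. By dimension, this module is $\mathfrak u\bar\mu$. For a $\bar U^{(m+1)}$-module $L$, evaluation at $w$ thus gives a bijection
$$L':=\mathrm{Hom}_{\mathfrak u}(\overline{\mathrm{St}},\overline{\mathrm{St}}\otimes L)=\mathrm{Hom}_{\mathfrak u}(\overline{\mathrm{St}}^*\otimes\overline{\mathrm{St}},L)\xrightarrow{\ \sim\ }\bar\mu L.\tag{7}$$

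The action of $\bar U^{(m+1)}$ on $L'$ factors through $Fr$, and $\bar e(\overline{\mathrm{St}}\otimes L)=\overline{\mathrm{St}}\otimes L'$ with the action given by $\bar\Psi$. So $\bar f(\overline{\mathrm{St}}\otimes L)=v_+\otimes L'$, and (7) is multiplication by $\bar r$.

Take $L=\bar U^{(m+1)}$. The map $r:f(\mathrm{St}\otimes\widehat U^{(m+1)})\to\mu\widehat U^{(m+1)}$ of projective right modules is bijective modulo $p$, hence bijective. Its inverse is a column $r'$ with $rr'=\mu$ and $r'r=f$. Choose $r'$ at the lowest allowed level; it then serves at all higher levels. Put
$$\varphi_m(x)=r\,\delta\iota(x)\,r' .$$
These maps are multiplicative and compatible, and they send $1$ to $\mu$.

Modulo $p$, we have $(1\otimes Fr)\delta\iota(x)=e_+\otimes x$ and $Fr(\mu)=1$. Hence $Fr(r)=v_+^*\otimes1$ and $Fr(r')=v_+\otimes1$, and so $Fr\,\bar\varphi_m(x)=x$.

A general $G$ is a quotient $G'/C$, where $C$ is a split central torus and $G'$ has simply connected derived group ([GK3], 2.1). For $z\in\mathrm{Lie}\,C$, compare the scalars by which $z$ acts on $\mathcal O(\lambda)$ and on $\mathcal O(p\lambda)$. This gives $\Psi(z)=pz+(p-1)\rho(z)$, and therefore $p\,\varphi_m(z)=\mu z$. So the composite
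$$\widehat U^{(m)}(G')\xrightarrow{\varphi_m}\widehat U^{(m+1)}(G')\to\widehat U^{(m+1)}(G)$$
kills $\mathrm{Lie}\,C$. Its target is complete and torsion-free, so it factors through $\widehat U^{(m)}(G)$.

For $(p,m)=(2,0)$, make the same construction modulo $2$, using Proposition 2.1.1. It passes from $G'$ to $G$ by the torus formula below, applied to $G'$. ∎

## 3. Compatibilities

### 3.1. Compatibility with the splitting in characteristic $p$

**Proposition 3.1.1.** *For every simple root $\alpha$, every $j$ and every $k\ge0$,*
$$\bar\varphi_m\bigl(E_{\pm\alpha}^{\langle k\rangle_m}\bigr)=E_{\pm\alpha}^{\langle pk\rangle_{m+1}}\bar\mu,\qquad \bar\varphi_m\Bigl(q_m(k)!\binom{H_j}k\Bigr)=q_m(k)!\binom{H_j}{pk}\bar\mu .$$
*So $\bar\varphi_m$ is given by the formulas of [G] for $SL_2$, and $\bar\varphi_\infty$ is the splitting of [GK1, GK3].*

*Proof.* We may assume that the derived group is simply connected. The calculation is that of [GK2], 2.3, carried out at level $m$. By (7), for $\eta\in L'$,
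$$\bar\varphi_m(Fr\,u)\,\eta(w)=\sum u_{(1)}\,\eta\bigl(S(u_{(2)})w\bigr).$$
If $u$ belongs to the torus algebra, this is $u\,\eta(w)$.

If $u=E_{\pm\alpha}^{\langle pk\rangle_{m+1}}$, note that $E_{\pm\alpha}^lw=0$ over $\mathbb Z_p$ for $l\ge p$. By $\mathfrak u$-linearity the sum is
$$\sum_{l<p}(-1)^l\binom{pk}l\,u\,\eta(w)=u\,\eta(w).$$
Take $L=\bar U^{(m+1)}$ and $\eta(w)=\bar\mu$. ∎

### 3.2. Compatibility with Berthelot's descent

Assume that $p$ is odd and the derived group is simply connected. Let $\mathcal D^{(m)}_\lambda$ be the completed sheaf of differential operators of level $m$ on $\mathcal O(\lambda)$. For a $\mathcal D_\lambda^{(m)}$-module $\mathcal M$, put
$$\mathbf F\mathcal M=\bigl(\mathcal L((p-1)\rho)\cdot\Phi^*\cdot\mathcal D_\lambda^{(m)}\bigr)\otimes_{\mathcal D_\lambda^{(m)}}\mathcal M .$$
This is Berthelot's Frobenius pull-back of $\mathcal M$, twisted by $\mathcal L((p-1)\rho)$. It is a $\mathcal D_{p\lambda}^{(m+1)}$-module ([Be], §2).

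**Proposition 3.2.1.** *There are isomorphisms of $\widehat U^{(m+1)}$-modules, functorial in $\mathcal M$,*
$$H^j(\mathfrak X,\mathbf F\mathcal M)\simeq\mathrm{St}\otimes H^j(\mathfrak X,\mathcal M)\qquad(j\ge0),$$
*where the action on the right is given by $\Psi$.*

*Proof.* As $v$ runs through a basis of $\mathrm{St}$, the operators $(b_v)_\lambda$ form a basis of the bimodule in parentheses, since by (1) they do so modulo $p$. Hence $v\otimes s\mapsto(b_v)_\lambda\otimes s$ is an isomorphism of sheaves $\mathrm{St}\otimes\mathcal M\to\mathbf F\mathcal M$. It is equivariant by the definition of $\Psi$. ∎

### 3.3. Descent of $\widehat U^{(m)}$-modules

The following answers the question of [G], 3.3. No finiteness or integrability condition is imposed on the modules.

**Corollary 3.3.1.** *Suppose that the derived group is simply connected and $(p,m)\neq(2,0)$. The functor $L\mapsto\mathrm{St}\otimes L$, with the action given by $\Psi$, is an equivalence from the $\widehat U^{(m)}$-modules to the $\widehat U^{(m+1)}$-modules on which $e$ acts as the identity. A quasi-inverse is $L\mapsto\iota(1)L$.*

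*For any $\widehat U^{(m+1)}$-module $L$, the contraction $\mu L$ defined by $\varphi_m$ is the descent of $e(\mathrm{St}\otimes L)$.*

*Proof.* The first part is the Morita equivalence of Theorem 2.5.1. For the second, $r$ and $r'$ identify $f(\mathrm{St}\otimes L)$ with $\mu L$. ∎

Since all our maps are compatible with the level, the splitting and the descent also hold for the crystalline distribution algebra $\varinjlim_m\widehat U^{(m)}[1/p]$ of [HS].

**Remark 3.3.2.** The map $Fr$ has no multiplicative lift modulo $p^2$, already for $SL_2$. Such a lift would send $E_{\pm\alpha}$ to multiples of $p$, hence $H=[E_\alpha,E_{-\alpha}]$ to $0$. It would then kill $p!\binom Hp=H(H-1)\cdots(H-p+1)$. But $Fr\binom Hp=H$, and $pH\not\equiv0\pmod{p^2}$.

**Remark 3.3.3.** The splitting does not extend to all smooth affine groups, even modulo $p$. Pull back the extension $0\to\mathbb G_a\to W_2\to\mathbb G_a\to0$ of Witt vectors along Frobenius. On the resulting commutative group, multiplication by $p$ is $(x,y)\mapsto(0,x^{p^2})$. So the Verschiebung is $\psi\circ Fr$, where $\psi(x,y)=(0,x)$.

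Every distribution $u$ therefore satisfies $u^p=\psi_*(Fr\,u)$. Thus $\partial_x^p=0$, whereas every $u$ with $Fr\,u=\partial_x$ has $u^p=\partial_y\ne0$. No multiplicative section can exist.

## References

[A] H. H. Andersen, *The Steinberg linkage class for a reductive algebraic group*, arXiv:1706.00590.

[Be] P. Berthelot, *$\mathcal D$-modules arithmétiques II. Descente par Frobenius*, Mém. Soc. Math. Fr. 81 (2000).

[BBP] R. Bezrukavnikov, A. Braverman, L. Positselskii, *Gluing of abelian categories and differential operators on the basic affine space*, arXiv:math/0104114.

[BMR] R. Bezrukavnikov, I. Mirković, D. Rumynin, *Localization of modules for a semisimple Lie algebra in prime characteristic*, Ann. of Math. 167 (2008).

[De] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973).

[Ga] L. Garnier, *Descente par Frobenius explicite pour les $\mathcal D^\dagger$-modules*, J. Algebra 205 (1998).

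[G] M. Gros, *Un scindage de l'application de Frobenius sur toute l'algèbre des distributions de $SL_2$*, arXiv:0801.4609.

[GK1] M. Gros, M. Kaneda, *Contraction par Frobenius de $G$-modules*, arXiv:1004.1939.

[GK2] M. Gros, M. Kaneda, *Contraction par Frobenius et modules de Steinberg*, arXiv:1707.00960.

[GK3] M. Gros, M. Kaneda, *Un scindage du morphisme de Frobenius sur l'algèbre des distributions d'un groupe réductif*, arXiv:1712.06835.

[HS] C. Huyghe, T. Schmidt, *Algèbres de distributions et $\mathcal D$-modules arithmétiques*, arXiv:1401.6901.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KY] M. Kaneda, J. Ye, *Equivariant localization of $\bar D$-modules on the flag variety of the symplectic group of degree 4*, J. Algebra 309 (2007).

[L] G. Lonergan, *A strong splitting of the Frobenius morphism on the algebra of distributions of $SL_2$*, arXiv:1611.07512.

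[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[M] K. McGerty, *Generalized $q$-Schur algebras and quantum Frobenius*, Adv. Math. 214 (2007).

[W] M. Westaway, *Higher deformations of Lie algebra representations II*, Nagoya Math. J. 244 (2021).
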